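\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\biRic}{biRic}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\AVR}{AVR}
\DeclareMathOperator{\dv}{div}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cg}{\widetilde{g}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Volume growth of stable minimal hypersurfaces]{Volume growth of stable minimal hypersurfaces in nonnegatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X^{n+1}$, $3\leq n\leq 5$, be a complete manifold with nonnegative sectional curvature and Euclidean volume growth. We prove that every complete two-sided minimal immersion $M^n\to X$ of finite index has intrinsic Euclidean volume growth. For stable immersions the bound holds at all points and scales, and depends only on $n$ and the asymptotic volume ratio of $X$. No properness, upper curvature bound or injectivity radius bound is assumed. As an application, we show that no such immersion exists when the non-radial Ricci curvature of $X$ lies above the sharp threshold found by Ding--Jost--Xin for area minimizers.
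\end{abstract}
\maketitle

\section{Introduction}
Let $\iota:M^n\to X^{n+1}$ be a two-sided minimal immersion with unit normal $N$ and second fundamental form $A$. It is stable if
\begin{equation}\label{stable}
\int_M\left(|A|^2+\Ric^X(N,N)\right)\psi^2\leq\int_M|\nabla\psi|^2
\end{equation}
for all $\psi\in C_c^\infty(M)$. To extract information from \eqref{stable} on a noncompact $M$, one has to know how fast its volume grows. Area minimizing boundaries come with a volume bound by comparison, but stable immersions do not. For complete $M$, the following is known.
\begin{enumerate}
\item If $n=2$ and $\Ric^X\geq0$, then $M$ is totally geodesic \cite{SY}. In $\bR^3$, Pogorelov \cite{Pog} derived quadratic area growth directly from \eqref{stable}; see also \cite{FCS}.
\item If $X=\bR^{n+1}$, Euclidean volume growth was proved by Chodosh--Li \cite{CL} for $n=3$, by Chodosh--Li--Minter--Stryker \cite{CLMS} for $n=4$, and by Mazet \cite{Mazet} for $n=5$. It is the main step in their proofs that $M$ is flat. Flatness for $n=6$ is due to Hong--Li--Wang \cite{HLW}.
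\item If $n=3$ and $X$ has nonnegative sectional curvature, uniformly positive scalar curvature and weakly bounded geometry, then $M$ is totally geodesic. Chodosh--Li--Stryker \cite{CLS} prove this through an almost linear volume estimate.
\end{enumerate}
There are also gradient estimates for the Green function of $M$ when $\sec_X\geq 0$, due to Cabr\'e--Catino--Mari--Mastrolia--Roncoroni \cite{CCMMR}.

This leads to the following question: does a complete two-sided stable minimal hypersurface in a manifold with $\sec_X\geq0$ have at most Euclidean volume growth? The volume estimates in (2) rest on the identity $\Hess\frac12|x|^2=g$, and the one in (3) rests on uniform positivity of the curvature. A manifold with $\sec_X\geq0$ that opens up like a cone has neither property in general. In this paper we answer the question for all such manifolds of dimension $4$, $5$ and $6$.

\subsection{Main results}
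All manifolds are connected and have no boundary, unless stated otherwise. We write $B_R(p)$ for balls of $X$ and $B^M_R(x)$ for intrinsic balls of $M$.

\begin{definition}
The \textit{asymptotic volume ratio} of a complete manifold $X^{n+1}$ with $\sec_X\geq0$ is
\[\AVR(X)=\lim_{R\to\infty}\frac{\Vol(B_R(p))}{\omega_{n+1}R^{n+1}},\]
where $\omega_{n+1}$ is the volume of the Euclidean unit ball. We say that $X$ has \textit{Euclidean volume growth} if $\AVR(X)>0$.
\end{definition}

\begin{theorem}\label{main1}
Let $3\leq n\leq5$ and $v>0$. There is a constant $C=C(n,v)$ with the following property. Let $X^{n+1}$ be complete with
\[\sec_X\geq0\quad\text{and}\quad\AVR(X)\geq v,\]
and let $\iota:M^n\to X$ be a complete two-sided stable minimal immersion. Then for all $p\in X$ and $R>0$, every component of $\iota^{-1}(B_R(p))$ is relatively compact and has volume at most $CR^n$. In particular,
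\begin{equation}\label{growth}
\Vol(B^M_R(x))\leq CR^n\quad\text{for all }x\in M\text{ and }R>0.
\end{equation}
\end{theorem}

Stability passes to covers \cite{FCS}, so \eqref{growth} also holds if only the universal cover of $X$ has $\AVR\geq v$.

At large scales the constant becomes dimensional, and stability can be relaxed to finite index.

\begin{theorem}\label{main2}
Let $X^{n+1}$, $3\leq n\leq5$, be complete with $\sec_X\geq0$ and Euclidean volume growth. Let $\iota:M^n\to X$ be a complete two-sided minimal immersion of finite index. Then $b=\dim H^1_c(M;\bR)$ is finite, and $b=0$ if $M$ is stable. Fix $p\in X$ and $x\in M$. For all large $R$, the component $W_R$ of $\iota^{-1}(B_R(p))$ containing $x$ is relatively compact and
\[\Vol(W_R)\leq C(n)(1+b)R^n.\]
In particular, $\limsup_{R\to\infty}R^{-n}\Vol(B_R^M(x))\leq C(n)(1+b)$.
\end{theorem}

Ding, Jost and Xin \cite{DJX} studied manifolds with $\Ric\geq0$, Euclidean volume growth and quadratic curvature decay. They found that $\frac{(n-2)^2}{4}r^{-2}$ is a borderline for the non-radial Ricci curvature. Above it there are no complete area minimizing hypersurfaces, while below it they construct examples in capped cones. Their nonexistence argument uses a Euclidean volume bound for the hypersurface. When $\sec_X\geq 0$, we can dispense with both this bound and the curvature decay.

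\begin{theorem}\label{main3}
Let $X^{n+1}$, $3\leq n\leq5$, be complete with $\sec_X\geq0$ and Euclidean volume growth, and let $r=d(p,\cdot)$. Suppose that there is $\kappa>\frac{(n-2)^2}{4}$ such that every point outside a compact set is reached by a unit speed minimizing geodesic $\gamma$ from $p$ for which
\begin{equation}\label{nonradial}
r^2\Ric^X(e,e)\geq\kappa\left(1-\langle e,\gamma'\rangle^2\right)
\end{equation}
for all unit vectors $e$ at that point. Then there is no complete two-sided minimal immersion $M^n\to X$ of finite index.
\end{theorem}

Three comments are in order. First, the curvature of $X$ may be unbounded, and the link of its asymptotic cone may be singular. Thus the usual blow-up argument, which turns the Euclidean Bernstein theorem into a curvature estimate for $M$, does not apply. Second, we do not settle the question above in full: our proof says nothing about $n\geq6$, or about manifolds whose universal cover has $\AVR=0$. Third, we bound each component of $\iota^{-1}(B_R(p))$ but not their number, so we do not claim that $\iota$ is proper.

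\subsection{Main ideas}
We use the scheme introduced in \cite{CL} and developed in \cite{CLMS,Mazet}, which combines the conformal metric $|x|^{-2}g$ of Gulliver--Lawson \cite{GL} with Gromov's $\mu$-bubbles. The main point is to find a substitute for $|x|$.
\begin{enumerate}
\item The distance function does not work. Comparison gives $\Hess\frac12r^2\leq g$, whereas the conformal curvature needs the opposite inequality with an almost optimal constant. We obtain a function $\rho$ with $|\nabla\rho|\leq1$ and $\Hess\frac12\rho^2\geq(1-\eps)g$ from Nepechiy's convex functions on Alexandrov spaces \cite{Nep}. It exists at a scale comparable to any given one, and it is defined on a whole ball. We therefore never need to know where $M$ goes inside that ball.
\item There is no upper bound for $\Hess\rho^2$, and this Hessian enters the conformal stability inequality with the bad sign. We show that in every direction the conformal curvature contributes more than enough to cancel it; see Proposition \ref{conformal}.
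\item A warped $\mu$-bubble then encloses any compact connected subset of $M$. Its components have bounded volume by a theorem of Antonelli--Xu \cite{AX}. We count them by $H^1_c(M)$, which avoids passing to the universal cover and so allows finite index.
\item For Theorem \ref{main3}, the same function $\rho$ gives an almost monotonicity formula. It forces $N$ to be non-radial on average.
\end{enumerate}

\subsection{Organization}
Section 2 collects the results we quote and constructs $\rho$. Section 3 treats the ends of $M$. Section 4 contains the conformal computation and the $\mu$-bubble estimate. The main theorems are proved in Section 5.

\section{Preliminary}
From now on $3\leq n\leq5$, the manifold $X^{n+1}$ is complete with $\sec_X\geq0$ and $\AVR(X)\geq v>0$, and $\iota:(M^n,g)\to X$ is a complete two-sided minimal immersion of finite index. By \cite{FC}, there is a compact set $K_0\subset M$ such that \eqref{stable} holds for $\psi\in C_c^\infty(M\setminus K_0)$. We take $K_0=\emptyset$ if $M$ is stable. Functions on $X$ are pulled back to $M$ without change of notation.

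\subsection{Sobolev inequality and volume comparison}
The following is a case of Brendle's inequality.

\begin{theorem}[\cite{Brendle}]\label{sobolev}
There is $C=C(n,v)$ such that every compact smooth domain $\Omega\subset M$ satisfies $\Vol(\Omega)^{\frac{n-1}{n}}\leq C\Vol(\partial\Omega)$.
\end{theorem}

In \cite{Brendle} the inequality is proved, with a mean curvature term, for submanifolds of any codimension at least two. It applies to an immersion by embedding $\Omega$ in $X\times\bR^{2n+1}$ as $(\iota,t\Phi)$, with $\Phi$ a fixed embedding, and letting $t\to0$. Standard consequences are that $M$ is noncompact and that
\begin{equation}\label{lower}
\Vol(B^M_t(x))\geq c(n,v)t^n,\qquad \|\psi\|_{L^{2n/(n-2)}}\leq C(n,v)\|\nabla\psi\|_{L^2}
\end{equation}
for all $x\in M$, $t>0$ and $\psi\in C_c^\infty(M)$.

\begin{theorem}[{\cite[Theorem 1 and Remark 1]{AX}}]\label{AXthm}
Let $\Sigma^m$, $m\geq3$, be a closed Riemannian manifold, and let $\Ric_{\min}$ be the least eigenvalue of its Ricci tensor. Suppose that $0\leq\gamma\leq\frac{m-1}{m-2}$, $\lambda>0$, and
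\[\int_\Sigma\gamma|\nabla\psi|^2+\Ric_{\min}\psi^2\geq(m-1)\lambda\int_\Sigma\psi^2\]
for all $\psi\in C^\infty(\Sigma)$. Then $\Vol(\Sigma)\leq\lambda^{-m/2}\Vol(\mathbb S^m)$.
\end{theorem}

\subsection{Convex functions}
A function $f$ is called \textit{$\lambda$-convex} if $f(\gamma(t))-\frac\lambda2t^2$ is convex along every unit speed geodesic $\gamma$ in its domain.

\begin{theorem}[\cite{Nep}]\label{Nepthm}
Let $Y$ be a finite dimensional Alexandrov space without boundary, $o\in Y$ and $\sigma>0$. There are $r_0>0$ and a $(1-\sigma)$-convex function $f$ on $B_{r_0}(o)$ with
\[\left|f-\tfrac12d(o,\cdot)^2\right|\leq\sigma\, d(o,\cdot)^2,\]
which lifts in the following sense. If Alexandrov spaces $(Y_i,o_i)$ of the same dimension, with a common lower curvature bound, converge to $(Y,o)$, then for large $i$ there are $(1-2\sigma)$-convex functions on $B_{r_0}(o_i)$ converging uniformly to $f$.
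\end{theorem}

\begin{definition}\label{good}
Let $\eps\in(0,1)$, $p\in X$ and $r=d(p,\cdot)$. A number $R>0$ is an \textit{$\eps$-good scale} at $p$ if there is a smooth positive function $\rho$ on $B_R(p)$ such that
\[|\nabla^X\rho|\leq1,\qquad \Hess^X\tfrac12\rho^2\geq(1-\eps)g_X,\qquad r^2+\tfrac12\eps R^2\leq\rho^2\leq r^2+\eps R^2.\]
\end{definition}

\begin{lemma}\label{conelemma}
Let $(X_i^{n+1},p_i)$ be complete manifolds with $\sec\geq0$ converging to an $(n+1)$-dimensional metric cone $(Y,o)$ with vertex $o$. Then for each $\eps\in(0,1)$ and all large $i$, the scale $1$ is $\eps$-good at $p_i$.
\end{lemma}
\begin{proof}
Put $\eps'=\eps/11$. The noncollapsed limit $Y$ has no boundary, and any fixed rescaling of the sequence also converges to $(Y,o)$. So we may apply Theorem \ref{Nepthm} with $r_0=3$ and $\sigma$ small. After smoothing the lifts by Riemannian convolution \cite{GW}, we get for large $i$ a smooth function $f$ on $B_2(p_i)$ with
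\[\Hess f\geq(1-\eps')g_{X_i},\qquad |f-\tfrac12r^2|\leq\eps'.\]
Let $x\in B_1(p_i)$ with $\nabla f(x)\neq0$. Follow the geodesic from $x$ in the direction of $\nabla f(x)$ for unit length, to a point $y$. Then
\[\tfrac12(r(x)+1)^2+\eps'\geq f(y)\geq\tfrac12r(x)^2-\eps'+|\nabla f|(x)+\tfrac12(1-\eps').\]
Hence $|\nabla f|\leq r+3\eps'$ on $B_1(p_i)$, and so $|\nabla f|^2\leq r^2+7\eps'$ there. Define $\rho^2=2f+9\eps'$. Then $r^2+7\eps'\leq\rho^2\leq r^2+11\eps'$ and $|\nabla\rho|=|\nabla f|/\rho\leq1$.
\end{proof}

\begin{proposition}\label{scales}
Let $\eps\in(0,1)$.
\begin{enumerate}
\item For each $p\in X$, all sufficiently large scales are $\eps$-good at $p$.
\item There is $\Lambda=\Lambda(n,v,\eps)$ such that for all $p\in X$ and $R>0$, the interval $[R,\Lambda R]$ contains an $\eps$-good scale at $p$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use two standard facts \cite{BGP}. The blow-downs of a nonnegatively curved Alexandrov space converge to a metric cone, and volume is continuous under convergence with a lower curvature bound. In particular, the blow-downs of $X$ converge to a cone of dimension $n+1$, and (1) follows from Lemma \ref{conelemma}.

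If (2) fails, then after scaling there are $(X_i,p_i)$ with $\sec\geq0$ and $\AVR\geq v$ that have no $\eps$-good scale in $[1,i]$. A subsequence converges to a nonnegatively curved space $Z$ in which balls of radius $t$ have $(n+1)$-dimensional volume at least $v\omega_{n+1}t^{n+1}$. The asymptotic cone $Y$ of $Z$ therefore has dimension $n+1$. If $\lambda_i\in[1,i]$ tends to infinity slowly enough, then $(\lambda_i^{-1}X_i,p_i)$ converges to $Y$. By Lemma \ref{conelemma}, the scale $\lambda_i$ is $\eps$-good for large $i$, a contradiction.
\end{proof}

\section{Ends of hypersurfaces}
The argument for the next lemma is well known; see Cao--Shen--Zhu \cite{CSZ}, Li--Wang \cite{LW} and Carron \cite{Carron}. We include it in the form that we need.

\begin{lemma}\label{cohomology}
The number $b=\dim H^1_c(M;\bR)$ is finite, and $b=0$ if $M$ is stable.
\end{lemma}
\begin{proof}
Let $\xi$ be a closed $1$-form with compact support. Minimize $\int|\xi-d\phi|^2$ over the completion of $C_c^\infty(M)$ in the Dirichlet norm. By \eqref{lower}, the minimizer $\phi$ lies in $L^{2n/(n-2)}$, and $\omega=\xi-d\phi$ is a closed and coclosed $L^2$ form. If $\omega=0$, then $\phi$ is locally constant outside a compact smooth domain. The unbounded components of the complement have infinite volume by \eqref{lower}, so $\phi$ has compact support. Thus $H^1_c(M;\bR)$ injects into the space $\mathcal H$ of $L^2$ harmonic $1$-forms.

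The Gauss equation gives $\Ric^M\geq-\frac{n-1}{n}|A|^2g$. By the Bochner formula, every $\omega\in\mathcal H$ satisfies $|\omega|\Delta|\omega|\geq-\frac{n-1}{n}|A|^2|\omega|^2$ weakly. Together with \eqref{stable}, this yields
\[\frac1n\int_M|\nabla(\zeta|\omega|)|^2\leq\int_M|\nabla\zeta|^2|\omega|^2\qquad\text{for }\zeta\in C_c^\infty(M\setminus K_0).\]
We apply \eqref{lower} on the left and send the outer cutoff to infinity. If $K_0=\emptyset$, we get $\omega=0$. In general we get
\[\|\omega\|_{L^{2n/(n-2)}(M\setminus K_1)}\leq C\|\omega\|_{L^2(K_1)}\]
for a fixed compact neighborhood $K_1$ of $K_0$. Hence $\|\cdot\|_{L^2(K_1)}$ is a norm on $\mathcal H$ that controls the $L^2$ norm on each larger compact set. Its closed unit ball is precompact by elliptic estimates, so $\dim\mathcal H<\infty$.
\end{proof}

\begin{lemma}\label{components}
Let $\Omega\subset M$ be a compact connected smooth domain such that all components of $M\setminus\Omega$ are unbounded. Then $\partial\Omega$ has at most $1+b$ components.
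\end{lemma}
\begin{proof}
Take disjoint collars of the components $\Sigma_1,\dots,\Sigma_l$ of $\partial\Omega$. Let $\xi_i$ be the differential of a function on the $i$-th collar that equals $1$ near the inner end and $0$ near the outer end. Extend $\xi_i$ by zero. Suppose that $\sum c_i\xi_i=d\phi$ with $\phi$ compactly supported. Away from the collars, $\phi$ is constant in $\Omega$ and vanishes in $M\setminus\Omega$. So all $c_i$ are equal, and $l-1\leq b$.
\end{proof}

\section{Conformal metric and $\mu$-bubbles}
We fix the parameters
\begin{equation}\label{parameters}
(k,\alpha)=(1,1)\ \text{ if }n=3,4,\qquad (k,\alpha)=\left(\tfrac{11}{10},\tfrac{14}{15}\right)\ \text{ if }n=5.
\end{equation}
For $n=5$ this is essentially Mazet's choice \cite{Mazet}. Given an orthonormal basis $\{e_i\}$ of an $n$-manifold, with sectional curvatures $K_{ij}$, we set
\[\biRic_\alpha(e_1,e_2)=\sum_{j\geq2}K_{1j}+\alpha\sum_{j\geq3}K_{2j}.\]

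\subsection{Curvature of the conformal metric}
Let $R$ be an $\eps$-good scale at $p$, with function $\rho$. On $U=\iota^{-1}(B_R(p))$ we consider the metric $\cg=\rho^{-2}g$, and we mark its geometric quantities with a tilde. Since $\Ric^X\geq0$, there is by \cite{FCS} a positive solution of $\Delta u+|A|^2u=0$ on $M\setminus K_0$. Put
\[w=\rho^{\frac{n-2}{2}}u.\]

\begin{proposition}\label{conformal}
If $\eps\leq\frac1{80}$, then on $U\setminus K_0$, for every pair of $\cg$-orthonormal directions,
\[-k\frac{\widetilde\Delta w}{w}+\widetilde{\biRic}_\alpha\geq\frac14.\]
\end{proposition}
\begin{proof}
Let $\{e_i\}$ be a $g$-orthonormal basis whose first two vectors point in the given directions. Write
\[\hat A=\rho A,\qquad s=\langle\nabla^X\rho,N\rangle,\qquad D=|\nabla\rho|^2,\qquad S_i=\Hess^X\tfrac12\rho^2(e_i,e_i),\]
where $\nabla$ is the gradient on $(M,g)$. Then $s^2\leq1-D$ and $S_i\geq1-\eps$. With the convention $A(Y,Z)=\langle\nabla^X_YZ,N\rangle$, the derivatives of $\rho$ on $M$ satisfy
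\[\rho\rho_{ii}+\rho_i^2=S_i+s\hat A_{ii}.\]
Since $\widetilde\Delta=\rho^2\Delta-(n-2)\rho\,\langle\nabla\rho,\nabla\,\cdot\,\rangle$ and $\tr A=0$, we find
\begin{equation}\label{laplace}
-\frac{\widetilde\Delta w}{w}=|\hat A|^2-\frac{n-2}{2}\sum_iS_i+\frac{n^2-4}{4}D.
\end{equation}
The sectional curvatures of $\cg$ are $\widetilde K_{ij}=\rho^2K_{ij}+\rho(\rho_{ii}+\rho_{jj})-D$. By the Gauss equation and $\sec_X\geq0$,
\[\widetilde K_{ij}\geq\hat A_{ii}\hat A_{jj}-\hat A_{ij}^2+s(\hat A_{ii}+\hat A_{jj})+S_i+S_j-\rho_i^2-\rho_j^2-D.\]
Set $y=\hat A_{11}$ and $z=\hat A_{22}$. Summing, we obtain
\begin{equation}\label{biric}
\begin{split}
\widetilde{\biRic}_\alpha\geq{}&-y^2-\alpha z^2-\alpha yz-\sum_{j\geq2}\hat A_{1j}^2-\alpha\sum_{j\geq3}\hat A_{2j}^2+s\,\ell(y,z)\\
&+(n-1)S_1+(1+\alpha(n-2))S_2+(1+\alpha)\sum_{j\geq3}S_j\\
&-(n+\alpha(n-1))D-(n-2-\alpha)\rho_1^2-\alpha(n-3)\rho_2^2,
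\end{split}
\end{equation}
where $\ell(y,z)=(n-2-\alpha)y+\alpha(n-3)z$.

We add $k$ times \eqref{laplace} to \eqref{biric} and estimate the three lines in turn. In the first line, the off-diagonal entries are absorbed by $k|\hat A|^2$. Since $\sum_{j\geq3}\hat A_{jj}^2\geq\frac{(y+z)^2}{n-2}$, the terms quadratic in $\hat A$ are bounded below by
\[Q(y,z)=k\left(y^2+z^2+\frac{(y+z)^2}{n-2}\right)-y^2-\alpha z^2-\alpha yz.\]
In the second line, the total coefficient of each $S_i$ is at least $1+\alpha-\frac{k(n-2)}{2}$. This equals $\frac32$, $1$, $\frac{17}{60}$ for $n=3,4,5$. As these numbers are positive, the lower bound on $S_i$ suffices. These terms contribute at least $(1-\eps)T$, where
\[T=2(n-1)+2\alpha(n-2)-\frac{kn(n-2)}{2}.\]
In the third line we use $\alpha(n-3)\leq n-2-\alpha$ and $\rho_1^2+\rho_2^2\leq D$. The gradient terms then contribute at least $-(T-\delta)D$, where
\[\delta=\alpha(n-2)-\frac{k(n-2)^2}{4}.\]
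The form $Q$ is positive definite, and $\min_{y,z}(Q+s\ell)=-Es^2$, with the following values:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
n&Q&\ell&E&T&\delta\\ \hline
3&y^2+yz+z^2&0&0&\frac92&\frac34\\
4&\frac12(y^2+z^2)&y+z&1&6&1\\
5&\frac1{15}(7y^2-3yz+8z^2)&\frac1{15}(31y+28z)&\frac{1052}{215}&\frac{107}{20}&\frac{13}{40}
\end{array}
\]
In each case $T-E\geq\delta\geq\frac{13}{40}$ and $T\leq6$. Using $s^2\leq1-D$, we conclude that
\[-k\frac{\widetilde\Delta w}{w}+\widetilde{\biRic}_\alpha\geq\delta D+(T-E)(1-D)-\eps T\geq\frac{13}{40}-\frac{6}{80}=\frac14.\qedhere\]
\end{proof}

\subsection{Volume bound for bubbles}
In this subsection all quantities refer to $\cg$, and we omit the tildes. Let $\mathcal B\subset U\setminus K_0$ be a compact smooth region whose boundary is divided into two nonempty unions of components $\partial_\pm\mathcal B$. Let $h$ be smooth in the interior of $\mathcal B$, with $h\to\pm\infty$ at $\partial_\pm\mathcal B$. Fix a smooth region $\Omega_0\subset\mathcal B$ that contains a neighborhood of $\partial_+\mathcal B$ and avoids a neighborhood of $\partial_-\mathcal B$. The functional
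\[\mathcal A(\Omega)=\int_{\partial^*\Omega\cap\operatorname{int}\mathcal B}w^k-\int_{\mathcal B}(\chi_\Omega-\chi_{\Omega_0})hw^k\]
has a smooth minimizer among the Caccioppoli sets that agree with $\Omega_0$ near $\partial\mathcal B$; see \cite{Zhu,CLbubble}. We call it a $\mu$-bubble. The computation below, with a free exponent $k$, follows \cite{Mazet} and \cite{HY}.

\begin{lemma}\label{bubble}
There are positive constants $\beta(n)$ and $C(n)$ with the following property. If $\eps\leq\frac1{80}$ and $|\nabla h|\leq\beta h^2+\frac18$, then every component $\Sigma$ of the interior boundary of a $\mu$-bubble has $\cg$-volume at most $C(n)$.
\end{lemma}
\begin{proof}
Let $\nu$ be the outer unit normal of $\Sigma$, $\mathrm{II}$ its second fundamental form and $H=\tr\mathrm{II}$. Put $x=\partial_\nu\log w$ and $q=\nabla^\Sigma\log w$. The first variation gives $H+kx=h$. The second variation gives
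\[\int_\Sigma w^k|\nabla\phi|^2\geq\int_\Sigma\left(|\mathrm{II}|^2+\Ric(\nu,\nu)-k\Hess\log w(\nu,\nu)+\partial_\nu h\right)w^k\phi^2\]
for all $\phi\in C^\infty(\Sigma)$. Along $\Sigma$ we have
\[\Hess\log w(\nu,\nu)=\frac{\Delta w}{w}-x^2-|q|^2-\Delta_\Sigma\log w-Hx.\]
Take $\phi=w^{-k/2}\psi$ and integrate the term $\Delta_\Sigma\log w$ by parts. The tangential derivatives collect on the left as
\[|\nabla\psi|^2+k\psi\langle\nabla\psi,q\rangle-k\left(1-\frac k4\right)\psi^2|q|^2\leq\frac{4}{4-k}|\nabla\psi|^2.\]
Therefore
\begin{equation}\label{second}
\frac4{4-k}\int_\Sigma|\nabla\psi|^2\geq\int_\Sigma\Big(|\mathrm{II}|^2+\Ric(\nu,\nu)-k\frac{\Delta w}{w}+kHx+kx^2-|\nabla h|\Big)\psi^2.
\end{equation}

Let $e$ be a unit vector realizing $\Ric^\Sigma_{\min}$, and put $a=\mathrm{II}(e,e)$. By the Gauss equation,
\[\Ric(\nu,\nu)=\biRic_\alpha(\nu,e)-\alpha\Ric^\Sigma_{\min}+\alpha\left(Ha-|\mathrm{II}(e,\cdot)|^2\right).\]
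Moreover,
\[|\mathrm{II}|^2+\alpha\left(Ha-|\mathrm{II}(e,\cdot)|^2\right)\geq(1-\alpha)a^2+\frac{(H-a)^2}{n-2}+\alpha Ha\geq\vartheta H^2,\]
where $\vartheta=\frac34,\frac12,\frac{13}{45}$ for $n=3,4,5$. In each case $4\vartheta>k$. So the form $\vartheta H^2+kHx+kx^2$ is positive definite, and it is at least $\beta(H+kx)^2=\beta h^2$ for some $\beta(n)>0$. By Proposition \ref{conformal} and the assumption on $h$, inequality \eqref{second} becomes
\[\int_\Sigma\frac4{4-k}|\nabla\psi|^2+\alpha\Ric^\Sigma_{\min}\psi^2\geq\frac18\int_\Sigma\psi^2.\]

For $n=3$, we take $\psi=1$, and the Gauss--Bonnet theorem gives $\Vol(\Sigma)\leq32\pi$. For $n=4,5$, we apply Theorem \ref{AXthm} with $m=n-1$ and $\gamma=\frac{4}{(4-k)\alpha}$. This is allowed, because $\gamma=\frac43<2$ for $n=4$ and $\gamma=\frac{300}{203}<\frac32$ for $n=5$.
\end{proof}

\subsection{Enclosing a compact set}
We return to the metric $g$. The constants in the next statement do not depend on the intrinsic size of $K$.

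\begin{proposition}\label{enclose}
There are constants $\tau,\eps_0\in(0,1)$ and $C$, depending only on $n$, with the following property. Let $R$ be an $\eps_0$-good scale at $p$. Let $K\subset\iota^{-1}(B_{\tau R}(p))$ be a nonempty compact connected set containing $K_0$. Then $K$ lies in a compact smooth domain $\Omega\subset M$ with
\[\iota(\partial\Omega)\subset B_R(p)\qquad\text{and}\qquad\Vol(\partial\Omega)\leq C(1+b)R^{n-1}.\]
\end{proposition}
\begin{proof}
Set
\[\mu=\frac12\sqrt{\frac\beta8},\qquad L=\frac\pi\mu+3,\qquad\tau=\frac1{2(1+2Le^L)},\qquad\eps_0=\min\left\{\tau^2,\frac1{80}\right\}.\]
We have $\rho\leq2\tau R$ on $K$, and $|d\log\rho|_{\cg}\leq1$ on $U$. Hence a path in $U$ that starts on $K$ and has $\cg$-length at most $L$ has $g$-length at most $2\tau Le^LR$. Its image therefore stays in $B_{R/2}(p)$. Let $\tilde d$ be the distance from $K$ in $(U,\cg)$. Since $(M,g)$ is complete, the set $V=\{\tilde d<L\}$ is relatively compact in $U$. Since $M$ is connected and noncompact, $\tilde d$ takes every value in $[0,L)$.

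Choose a smooth function $t$ on $V$ with $|t-\tilde d|\leq\frac12$ and $|dt|_{\cg}\leq2$. Choose $t_0\in(1,2)$ such that $t_0$ and $t_0+\pi/\mu$ are regular values. Then
\[\mathcal B=\{t_0\leq t\leq t_0+\pi/\mu\}\]
is a compact smooth region in $V\setminus K$. The function
\[h=\frac{1}{\sqrt{8\beta}}\cot\big(\mu(t-t_0)\big)\]
satisfies $|dh|_{\cg}\leq\beta h^2+\frac18$ in the interior of $\mathcal B$. Take the union of the corresponding $\mu$-bubble with $\{t\leq t_0\}$. Keep the component of its closure that contains $K$, and add all bounded components of the complement in $M$. Call the resulting domain $\Omega$.

Every component of $\partial\Omega$ is a boundary component of the bubble, so it has $\cg$-volume at most $C(n)$ by Lemma \ref{bubble}. Since $\rho\leq2R$, its $g$-volume is at most $C(n)(2R)^{n-1}$. By Lemma \ref{components}, there are at most $1+b$ such components.
\end{proof}

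\section{Proof of main results}

\subsection{Stable hypersurfaces}
\begin{proof}[Proof of Theorem \ref{main1}]
Here $K_0=\emptyset$, and $b=0$ by Lemma \ref{cohomology}. Let $W$ be a component of $\iota^{-1}(B_R(p))$, and let $K\subset W$ be compact and connected. By Proposition \ref{scales}(2), there is an $\eps_0$-good scale at $p$ in $[R/\tau,\Lambda R/\tau]$. Proposition \ref{enclose} then gives a compact domain $\Omega\supset K$ with $\Vol(\partial\Omega)\leq C(n,v)R^{n-1}$. By Theorem \ref{sobolev},
\[\Vol(K)\leq\Vol(\Omega)\leq C(n,v)R^n.\]
Such sets $K$ exhaust $W$, so the same bound holds for $W$.

The intrinsic $R$-neighborhood of $W$ lies in a single component of $\iota^{-1}(B_{2R}(p))$, and hence has finite volume. By \eqref{lower}, it cannot contain infinitely many disjoint balls of radius $R$. Thus $W$ is bounded, and so relatively compact. Finally, $B^M_R(x)$ is a connected subset of $\iota^{-1}(B_R(\iota(x)))$, which gives \eqref{growth}.
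\end{proof}

\subsection{Hypersurfaces of finite index}
\begin{proof}[Proof of Theorem \ref{main2}]
The statements about $b$ are Lemma \ref{cohomology}. By Proposition \ref{scales}(1), we may take $R$ so large that $K_0\subset W_R$ and all scales beyond $R$ are $\eps_0$-good at $p$. Put $R_1=R/\tau$. Let $K\subset W_R$ be compact and connected, with $K_0\subset K$. Proposition \ref{enclose} gives a compact domain $\Omega\supset K$ with
\[\iota(\partial\Omega)\subset B_{R_1}(p),\qquad \Vol(\partial\Omega)\leq C(n)(1+b)R_1^{n-1}.\]
By minimality, the function $\rho$ of any $\eps$-good scale satisfies
\begin{equation}\label{subharmonic}
\Delta\tfrac12\rho^2\geq n(1-\eps)
\end{equation}
wherever it is defined on $M$.

We claim that $R_2=\max_\Omega r$ is at most $2R_1$. If not, take the function $\rho$ of the scale $2R_2$. Then $\max_\Omega\rho^2>R_2^2$, while $\rho^2\leq\frac14R_2^2+4\eps_0R_2^2<R_2^2$ on $\partial\Omega$. This contradicts \eqref{subharmonic} and the maximum principle.

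Now take the function $\rho$ of the scale $3R_1$, and integrate \eqref{subharmonic} over $\Omega$. We get
\[n(1-\eps_0)\Vol(\Omega)\leq\int_{\partial\Omega}\rho\leq2R_1\Vol(\partial\Omega)\leq C(n)(1+b)R^n.\]
The volume bound for $W_R$ and its relative compactness follow as in the previous proof. The last assertion is the case $p=\iota(x)$.
\end{proof}

\subsection{Nonexistence}
\begin{proof}[Proof of Theorem \ref{main3}]
Suppose that $M$ is such an immersion, and fix $x\in M$. Choose $\sigma\in(0,\frac1{10})$ so that
\begin{equation}\label{sigma}
\kappa(1-10\sigma)>(1+\sigma)\frac{(n-2)^2}{4}.
\end{equation}
Let $\eps\in(0,\sigma)$, and let $R$ be large depending on $\eps$. In particular, $R$ is an $\eps$-good scale at $p$, with function $\rho$. We use $s$ and $D$ as in Proposition \ref{conformal}, and put $f=\frac12\rho^2$. Below, $C$ denotes constants independent of $\eps$ and $R$.

Let $\chi=\min\{1,(2-4r/R)_+\}$ on $W_R$, and $\chi=0$ elsewhere. By Theorem \ref{main2}, $\chi$ has compact support of volume at most $CR^n$. Also $|\nabla\chi|\leq4/R$, and $\rho\geq R/4$ wherever $\nabla\chi\neq0$. Define
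\[I=\int_M\rho^{-n}\chi^2.\]
For large $R$, we have $\chi=1$ and $\rho\leq d_M(x,\cdot)+2\sqrt\eps R$ on $B^M_{R/8}(x)$. So \eqref{lower} gives
\begin{equation}\label{Ilarge}
I\geq c\int_0^{1/8}\frac{t^n\,dt}{(t+2\sqrt\eps)^{n+1}},
\end{equation}
where $c>0$ is independent of $\eps$ and $R$. The right side tends to infinity as $\eps\to0$.

\textbf{Step 1: almost monotonicity.}
By \eqref{subharmonic} and $s^2\leq1-D$,
\[\dv(\rho^{-n}\nabla f)\geq n(1-\eps-D)\rho^{-n}\geq n(s^2-\eps)\rho^{-n}.\]
Integrating against $\chi^2$ yields
\begin{equation}\label{tilt}
\int_Ms^2\rho^{-n}\chi^2\leq\eps I+C.
\end{equation}
Next, let $\rho_*=\sqrt{\eps/\sigma}\,R$, $Z=\{\rho<\rho_*\}$ and $n'=n(1-\eps)$. The Lipschitz vector field $\max\{\rho,\rho_*\}^{-n'}\nabla f$ has nonnegative divergence, and on $Z$ its divergence is at least $n'\rho_*^{-n'}$. Integrating against $\chi^2$ gives
\[\int_Z\chi^2\leq C\rho_*^{n}(R/\rho_*)^{n\eps}\leq C\rho_*^n,\]
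because $\eps^{-\eps}$ is bounded. Since $\rho^2\geq\frac12\eps R^2=\frac12\sigma\rho_*^2$, we get
\begin{equation}\label{core}
\int_Z\rho^{-n}\chi^2\leq C.
\end{equation}

\textbf{Step 2: the normal Ricci curvature.}
Consider a point of $W_R\setminus Z$. There $\eps R^2\leq\sigma\rho^2$, so $r^2\geq(1-\sigma)\rho^2$ and $\eps R^2\leq2\sigma r^2$. In particular, \eqref{nonradial} applies if $R$ is large. Convexity of $f$ along the geodesic $\gamma$ gives
\[\langle\nabla^Xf,\gamma'\rangle\geq\frac{f-f(p)}{r}+\frac{1-\eps}{2}r\geq\left(1-\frac\eps2\right)r-\frac{\eps R^2}{4r}\geq(1-\sigma)r.\]
Thus $\langle\nabla^X\rho,\gamma'\rangle\geq1-2\sigma$, and $|\nabla^X\rho-\gamma'|^2\leq4\sigma$. It follows that $\langle N,\gamma'\rangle^2\leq2s^2+8\sigma$. As $\rho\geq r$, we obtain
\begin{equation}\label{ricci}
\rho^2\Ric^X(N,N)\geq\kappa(1-8\sigma-2s^2)\qquad\text{on }W_R\setminus Z.
\end{equation}

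\textbf{Step 3: stability.}
Fix a smooth function $\zeta:M\to[0,1]$ that vanishes near $K_0$ and equals $1$ outside a compact set. For large $R$, this compact set lies in $Z$, and $\rho\geq1$. We insert $\psi=\rho^{-\frac{n-2}{2}}\chi\zeta$ into \eqref{stable}. By Young's inequality,
\[\int_M|\nabla\psi|^2\leq(1+\sigma)\frac{(n-2)^2}{4}I+C.\]
On the other hand, $\Ric^X\geq0$ together with \eqref{tilt}, \eqref{core} and \eqref{ricci} gives
\[\int_M\Ric^X(N,N)\psi^2\geq\kappa(1-8\sigma-2\eps)I-C\geq\kappa(1-10\sigma)I-C.\]
By \eqref{sigma}, these two estimates bound $I$ independently of $\eps$. This contradicts \eqref{Ilarge}.
\end{proof}

\end{document}
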